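# Six operations for generalized operads by summing over lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward showed that an admissible morphism of Feynman categories gives a six operations formalism in which the Feynman transform plays the role of Verdier duality. We give a short proof. The exceptional push-forward is a sum over lifts, the projection formula is the distributive law, and both intertwining theorems come from one bijection. We also supply the finiteness hypotheses that the theorem needs and show that they cannot be dropped.

## 1. Introduction

To an admissible morphism $\phi\colon\mathbb F_1\to\mathbb F_2$ of Feynman categories, Ward [W, Theorem A] attaches adjunctions $\phi_*\dashv\phi^*$ and $\phi^!\dashv\phi_!$ that satisfy a projection formula. They pass to homotopy categories, where the Feynman transform $D(I)$ of the unit is dualizing. His Theorem B adds strict isomorphisms $\phi^!D\cong D\phi^*$ and $\phi_*D\cong D\phi_!$.

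To my knowledge, Ward's is the only proof. In related work, Drummond-Cole and Hackney [DH] determine when $\phi^*$ has a right adjoint, and Powell [P] studies the push-forward from dioperads to cyclic operads.

**What is new.** We prove Theorems A and B from two observations.

1. After $\mathbb F_1$ is replaced by an equivalent Feynman category, $\phi$ lifts factorizations uniquely. Then $\phi_!$ is the sum over all lifts.
2. The master equation in $\phi_!Q$, written in components, is the master equation in $Q$.

They simplify the proof as follows.

| Step | In [W] | Here |
|---|---|---|
| Constructing $\phi_!$ | coinvariants, choices and case analysis | one formula |
| Projection formula | twisted isomorphism and diagram chase | distributivity |
| Constructing $\phi^!$ | ambidexterity, monadicity and adjoint lifting | generators and relations |
| Intertwining | comparison of two differentials | observation 2 |
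| Derived cohom | homotopy classes of master equation solutions | $P\otimes-$ is right Quillen |

Beyond the definitions and elementary model category theory, we quote only the existence of the standard model structure. In particular we prove $D^2\simeq\mathrm{id}$, which [W] quotes from [KW].

**A necessary correction.** Theorem A is printed without restrictions on dimension, and read literally it is false. The category of all operads is not co-closed, and $D(I)$ can be acyclic. We construct the four functors and the projection formula for all operads and every admissible $\phi$. We impose finiteness only where cohom or duality is involved. Section 6 shows that we obtain the strict functor $\operatorname{cohom}(-,P)$ for every $P$ for which it exists. It also shows that we obtain the effective formalism on the only homotopy category containing the finite-dimensional operads that can carry it.

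**Credit.** Summing over unique lifts of factorizations is familiar from incidence algebras [CLL] and covering theory [BG]. Ward suggests comparing $\phi_!$ with restriction along a dual morphism, and he uses the master equation [B, KW] to deduce one intertwining isomorphism from the other. Cohom for generalized operads comes from [BM]. The formula $DP\cong\operatorname{cohom}(DI,P)$ is the analogue of Anel and Joyal's description of the cobar construction [AJ]. Lemma 4 follows the usual bar–cobar argument [GK, Theorem 5.4], [KW, Theorem 7.4.3].

## 2. Definitions and statement

We use cochain complexes over a field $k$ of characteristic zero, with the Koszul sign rule.

### Feynman categories

As in [W, Appendix A], a Feynman category $\mathbb F$ is the symmetric monoidal category of a coloured operad in sets. Its objects are words in the colours, which are called *vertices*. A morphism $X\to y_1\otimes\dots\otimes y_r$ distributes the letters of $X$ among the $y_i$ and specifies an operation into each $y_i$.

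Write $\mathbb V$ for the groupoid of vertices. We assume that each vertex is the source of finitely many isomorphisms. Ward also takes $\mathbb V$ to be skeletal, but we do not. Morphisms of Feynman categories are maps of coloured operads that are finite-to-one on vertices.

Such a morphism $\phi$ is *admissible* if it is faithful and satisfies two axioms.

* **(A1)** If $g\colon X\to Z$ and $l\colon X\to Y$ satisfy $\phi(g)=f\phi(l)$, then $f$ is the image of a morphism $Y\to Z$.
* **(A2)** If $\phi(g)=fh$, then $g=g_1g_2$ with $f=\phi(g_1)\sigma^{-1}$ and $h=\sigma\phi(g_2)$ for some isomorphism $\sigma$.

In (A1), Ward writes $f\in\operatorname{im}\phi$ and uses it with the source and target stated here.

An *operad* is a strong symmetric monoidal functor from $\mathbb F$ to complexes. Tensor products are taken vertexwise, with unit $I$. Algebras over any coloured dg operad over $k$ form a model category, with the surjections as fibrations and the quasi-isomorphisms as weak equivalences [H, §§2.5–2.6]. This covers operads and the twisted operads below.

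Call $P$ *finite* if each $P(v)$ has finite total dimension. Let $\mathrm{Ho}_{\rm fin}(\mathbb F)$ be the full subcategory of the homotopy category on the operads with finite cohomology. Call $\mathbb F$ *locally finite* if each vertex is the target of finitely many morphisms. This holds, for example, for operads in arities at least two and for stable cyclic and modular operads.

### Cubical categories and twists

A *cubical* Feynman category has a degree function $|f|\in\mathbb N$ that is additive under composition and $\otimes$ and vanishes exactly on isomorphisms. A *chain* of a morphism $f$ of degree $n\ge1$ is a factorization into $n$ morphisms of degree one, up to isomorphisms of the intermediate objects. The group $S_n$ must act freely and transitively on the chains of $f$, compatibly with concatenation and with isomorphisms. As in [W], each vertex must be the target of only finitely many morphisms of degree one. A *cubical morphism* is a degree-preserving morphism between cubical categories.

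A graded line $\ell$ gives each $f$ of degree $n$ an *orientation line*
$$\ell(f)=\big(k[\text{chains of }f]\otimes\ell^{\otimes n}\big)_{S_n},$$
with $\ell(f)=k$ if $n=0$. Concatenation makes these lines multiplicative under composition and $\otimes$. An *$\ell$-twisted operad* is defined like an operad, but with structure maps $\ell(f)\otimes P(X)\to P(Y)$.

Ward's even and odd operads are the cases $\ell=k$ and $\ell=s$, where $s$ is $k$ placed in degree one. Twists multiply under $\otimes$, so we allow all $\ell$. Formally, twisted operads form a symmetric monoidal category fibred over the groupoid of graded lines. We take Hom sets, adjunctions and homotopy categories fibrewise.

### The Feynman transform

Let $P$ be finite and $\ell$-twisted. Then $DP$ is the free graded $s\ell^{-1}$-twisted operad on the $\mathbb V$-module $P^*$. Its differential is the derivation given on $\xi\in P(v)^*$ by
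$$\partial\xi=d\xi-\sum_{e\colon X\to v,\ |e|=1}c(e)\;e\cdot\big(\xi\circ P(e)\big).\tag{1}$$

The usual normalization is $c(e)=1/\nu(X)$, where $\nu(X)$ is the number of isomorphisms with source $X$. This counts each isomorphism class of $e$ with weight $1/|\mathrm{Aut}\,e|$. Other conventions are allowed: we need only that $c$ is nonzero and invariant under composition with isomorphisms. As in Ward's statement, the Feynman transform is taken as given, so $\partial^2=0$. For a cubical morphism we use matching normalizations, for instance the usual one on both sides (see §4). Put $\omega=DI$.

### Six operations

A symmetric monoidal category is *co-closed* if each functor $P\otimes-$ has a left adjoint $\operatorname{cohom}(-,P)$. A *six operations formalism* [W, §2] between two such categories consists of adjunctions $\phi_*\dashv\phi^*$ and $\phi^!\dashv\phi_!$, with $\phi^*$ strong symmetric monoidal, and a natural isomorphism
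$$O\otimes\phi_!P\cong\phi_!(\phi^*O\otimes P).\tag{2}$$

The unit $\omega\to P\otimes\operatorname{cohom}(\omega,P)$, with its factors exchanged, has an adjoint
$$\eta\colon\operatorname{cohom}(\omega,\operatorname{cohom}(\omega,P))\to P.$$
An object $\omega$ is *dualizing* if $\eta$ is always invertible. The formalism is *effective*, with dualizing object $\omega$, if $\omega$ and $\phi^!\omega$ are both dualizing.

> **Theorem.** Let $\phi\colon\mathbb F_1\to\mathbb F_2$ be admissible. If $\phi$ is cubical, operads may be twisted throughout.
>
> **(a)** Restriction $\phi^*$ is strong symmetric monoidal and has a left adjoint $\phi_*$. Ward's push-forward $\phi_!$ is a well-defined functor with a left adjoint $\phi^!$, and (2) holds for all $O$ and $P$. The functor $\operatorname{cohom}(-,P)$ exists for finite $P$. All of this passes to the homotopy categories.
>
> **(b)** If $\phi$ is cubical, then naturally in finite $O$ and $P$,
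> $$DP\cong\operatorname{cohom}(\omega,P),\qquad \phi^!DO\cong D\phi^*O,\qquad \phi_*DP\cong D\phi_!P.$$
>
> **(c)** If $\mathbb F_2$ is locally finite, the operations in (a) form a six operations formalism on finite operads. If $\phi$ is also cubical, the derived operations form an effective six operations formalism from $\mathrm{Ho}_{\rm fin}(\mathbb F_1)$ to $\mathrm{Ho}_{\rm fin}(\mathbb F_2)$, with dualizing object $\omega_2=D(I_2)$.

Parts (a) and (c) are Ward's Theorem A with the necessary finiteness hypotheses. Part (b) gives his Theorem B.

## 3. Summing over lifts: proof of (a)

**Lemma 1.** *After replacing $\mathbb F_1$ by an equivalent Feynman category, and $\phi$ by an isomorphic functor, we may assume the following.*

1. *Every isomorphism $\phi X\to Y$ has exactly one lift with source $X$, and this lift is invertible.*
2. *For every $g$, each factorization $\phi(g)=fh$ lifts to exactly one factorization of $g$.*

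*Proof.* For a vertex $v$ of $\mathbb F_2$, consider pairs $(w,\sigma\colon\phi w\xrightarrow{\sim}v)$. An isomorphism $(w,\sigma)\to(w',\sigma')$ is an isomorphism $\tau\colon w\to w'$ with $\sigma'\phi(\tau)=\sigma$. By faithfulness there is at most one. Choose a pair in each of the finitely many isomorphism classes.

Take the chosen pairs as new vertices, with the operations of their underlying vertices. Send $(w,\sigma)$ to $v$, and send an operation $g$ to $\sigma_0\,\phi(g)\,(\bigotimes_i\sigma_i)^{-1}$, where $\sigma_0$ belongs to its target and the $\sigma_i$ to its inputs. Forgetting the $\sigma$'s is an equivalence with $\mathbb F_1$, under which the new functor is isomorphic to $\phi$. So the new functor is admissible. We rename it $\phi$.

Given $(w,\sigma)$ and $\rho\colon v\xrightarrow{\sim}v'$, the pair $(w,\rho\sigma)$ is uniquely isomorphic to a unique chosen pair. Thus isomorphisms of vertices, and hence of words, have unique invertible lifts with a given source. Moreover any lift $g$ of an isomorphism $\rho$ is invertible: (A1), applied to $\phi(1)=\rho^{-1}\phi(g)$, gives a lift of $\rho^{-1}$, which is inverse to $g$ by faithfulness. This proves the first statement.

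For the second, lift the isomorphism $\sigma$ of (A2) to $\tau$. Then $g=(g_1\tau^{-1})(\tau g_2)$ lifts the given factorization. Given two such lifts, (A1) provides a morphism between their middle objects lying over the identity. By the first statement it is an identity. The two factorizations then agree by faithfulness. ∎

For an $\mathbb F_1$-operad $P$, define
$$\boxed{\ \phi_!P(Y)=\bigoplus_{\phi X=Y}P(X),\qquad \phi_!P(f)=\sum_{\phi g=f}P(g).\ }\tag{3}$$
Both sums are finite. By Lemma 1, the lifts of an identity are identities, and the lifts of $fh$ correspond bijectively to composable pairs of lifts of $f$ and $h$. So $\phi_!P$ is a functor. The lifts of a tensor product, of objects or of morphisms, are the tensor products of lifts, and the lifts of a permutation are permutations. So $\phi_!P$ is strong symmetric monoidal.

This is Ward's functor. In his skeletal setting the chosen pairs over $v$ are coset representatives, so
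$$\phi_!P(v)=\bigoplus_{\phi w=v}k[\mathrm{Aut}\,v]\otimes_{\mathrm{Aut}\,w}P(w).$$
An operation $f$ sends $\bigotimes_i(\sigma_i\otimes p_i)$ to $\sigma\otimes P(g)(\bigotimes_i p_i)$ if $f\circ\bigotimes_i\sigma_i=\sigma\phi(g)$, and to zero if there are no such $\sigma$ and $g$. That is his definition.

If $\phi$ is cubical, Lemma 1 identifies the chains of $g$ with those of $\phi g$. This bijection is $S_n$-equivariant, because an adjacent transposition replaces two consecutive steps by the only other chain of their composite. Hence $\ell(g)=\ell(\phi g)$, compatibly with concatenation. So restriction and formula (3) apply unchanged to twisted operads.

Clearly $\phi^*$ is strong symmetric monoidal. The projection formula (2) is the distributive law
$$O(Y)\otimes\bigoplus_{\phi X=Y}P(X)=\bigoplus_{\phi X=Y}O(\phi X)\otimes P(X),$$
since $f$ acts on both sides by $\sum_{\phi g=f}O(f)\otimes P(g)$.

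**Lemma 2.** *Let $G$ be $\phi^*$, $\phi_!$, or $P\otimes-$ with $P$ finite. Then $G$ has a left adjoint, and the adjunction is Quillen. If the Feynman categories involved are locally finite, the left adjoint preserves finite operads.*

*Proof.* In each case $GQ(v)=\bigoplus_wA_{vw}\otimes Q(w)$ as a complex, naturally in $Q$. Here $(A_{vw})$ is a matrix of finite-dimensional complexes with finitely many nonzero entries in each row and column.

Given an operad $N$, let $E$ be the free operad on the complexes $\bigoplus_vA_{vw}^*\otimes N(v)$, placed at the vertices $w$. Operad maps $a\colon E\to Q$ correspond to families of chain maps $N(v)\to GQ(v)$. The correspondence is $a\mapsto G(a)u$ for a universal family $u\colon N\to GE$.

The family $G(a)u$ is an operad map exactly when $G(a)$ kills all the elements
$$u\big(f(n_1,\dots,n_r)\big)-f(un_1,\dots,un_r)\ \in\ \bigoplus_wA_{vw}\otimes E(w).$$
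This means that $a$ kills their coordinates with respect to homogeneous bases of the $A_{vw}$. So the left adjoint sends $N$ to the quotient of $E$ by the dg ideal generated by these coordinates. In the locally finite case, $E$ is finite whenever $N$ is.

The formula for $GQ(v)$ shows that $G$ preserves surjections and quasi-isomorphisms, so the adjunction is Quillen. ∎

The functors $\phi^*$, $\phi_!$ and $\otimes$ preserve all quasi-isomorphisms. They therefore descend to the homotopy categories, together with (2) and the monoidal structure of $\phi^*$. Lemma 2 supplies the derived left adjoints. This proves (a).

## 4. The master equation: proof of (b)

For an $s$-twisted operad $Q$, let $\mathrm{MC}(Q)$ be the set of $\mathbb V$-invariant families of degree-zero elements $x_v\in Q(v)$ satisfying the *master equation*
$$dx_v+\sum_{e\colon X\to v,\ |e|=1}c(e)\,Q(e)x_X=0.\tag{4}$$
Here $x_X$ is the tensor product of the $x_u$ over the letters $u$ of $X$.

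Let $P$ be finite, and let $Q$ have the same twist as $DP$. A map of graded operads $DP\to Q$ is an equivariant map $P^*\to Q$, that is, an invariant degree-zero family in $P\otimes Q$. By (1), it commutes with the differentials exactly when this family satisfies (4). Thus
$$\operatorname{Hom}(DP,Q)=\mathrm{MC}(P\otimes Q)=\operatorname{Hom}(\omega,P\otimes Q),\tag{5}$$
where the second equality is the first one applied to $I$. Hence $DP\cong\operatorname{cohom}(\omega,P)$.

Give $\mathbb F_1$ the coefficients $c\circ\phi$. If $c$ is the usual normalization, so is $c\circ\phi$, because Lemma 1 gives $\nu(\phi X)=\nu(X)$.

A family $(x_v)$ in $\phi_!Q$ is the same thing as a family $(x_w)$ in $Q$. By Lemma 1, one is invariant exactly when the other is. By (3), the $w$-component of equation (4) at $\phi w$ is equation (4) at $w$. Therefore
$$\mathrm{MC}(\phi_!Q)=\mathrm{MC}(Q).\tag{6}$$

(This also shows that $c\circ\phi$ gives a differential for any allowed $c$. Neither (5) nor (6) uses $\partial^2=0$, so the identity of $DP$ yields a map $\omega_2\to\phi_!(P\otimes DP)$ commuting with $\partial$. Hence $1\otimes\partial^2$ kills each canonical element $\sum p_i\otimes p_i^*$, and the derivation $\partial^2$ vanishes on generators.)

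Combining (6) with the projection formula gives the natural bijection
$$\mathrm{MC}(O\otimes\phi_!P)=\mathrm{MC}(\phi^*O\otimes P).$$
Using (5), we read it in two ways:
$$\operatorname{Hom}(DO,\phi_!P)=\operatorname{Hom}(D\phi^*O,P)\qquad(O\text{ finite},\ P\text{ arbitrary}),$$
$$\operatorname{Hom}(D\phi_!P,O)=\operatorname{Hom}(DP,\phi^*O)\qquad(P\text{ finite},\ O\text{ arbitrary}).$$
By Yoneda's lemma, $\phi^!D\cong D\phi^*$ and $D\phi_!\cong\phi_*D$. This proves (b).

*Remark.* Formula (1) also defines $DP$ for an infinite $P$ whose graded dual is a cooperad. The two intertwining isomorphisms then have the same proof, with $P\otimes Q$ replaced by the convolution operad $v\mapsto\operatorname{Hom}_k(P(v)^*,Q(v))$. Indeed, $\operatorname{Hom}_k$ distributes over the finite sums (3) in both variables.

## 5. Duality: proof of (c)

In the next two lemmas, $\mathbb F$ is cubical and locally finite. The *height* of a vertex is the largest degree of a morphism into it. If $X\to v$ is not invertible, every letter of $X$ has smaller height than $v$.

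**Lemma 3.** *The operad $\omega$ is cofibrant. Every operad $P$ with finite cohomology contains a finite suboperad $P'$ whose inclusion is a quasi-isomorphism.*

*Proof.* Both arguments are inductions on height, treating one vertex $v$ in each isomorphism class.

Let $Q\to Q'$ be a surjective quasi-isomorphism and let $\omega\to Q'$ be a map. The differential of the generator of $\omega$ at $v$ involves only generators of smaller height. Once those are lifted, we must lift an invariant element of $Q'(v)$ to an invariant element of $Q(v)$ whose differential is a prescribed, compatible cycle. This is possible because $Q(v)^{\mathrm{Aut}\,v}\to Q'(v)^{\mathrm{Aut}\,v}$ is a surjective quasi-isomorphism.

By Maschke's theorem, $P(v)$ is the direct sum of its cohomology and of finite-dimensional acyclic $\mathrm{Aut}(v)$-complexes. Let $P'(v)$ consist of the cohomology and finitely many of the other summands. Choose them to contain the images of $P'(X)$ under the finitely many non-invertible morphisms $X\to v$. ∎

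**Lemma 4.** *For finite $P$, the map $\eta\colon DDP\to P$ is a quasi-isomorphism.*

*Proof.* Each morphism below carries its orientation line. We omit these lines from the notation, since we never need the value of a sign.

*The complex.* For every word $Y$,
$$DP(Y)=\bigoplus_{[h\colon X\to Y]}\big(P(X)^*\big)_{\mathrm{Aut}\,h},$$
a finite sum over isomorphism classes of morphisms into $Y$. For $p\in P(X)$, define $\langle h,p\rangle\in DP(Y)^*$ by
$$\langle h,p\rangle(h'\cdot\xi)=\sum_{\sigma\text{ invertible},\ h'\sigma=h}\xi(\sigma p).$$
This is the norm isomorphism from coinvariants to invariants, so it identifies $DP(Y)^*$ with $\bigoplus_{[h]}P(X)_{\mathrm{Aut}\,h}$. Directly from the definition,
$$\langle h,p\rangle\circ DP(e)=\sum_{h'\colon\, eh'=h}\langle h',p\rangle.\tag{7}$$

Thus $DDP(v)$ is spanned by the elements $g\cdot\langle h,p\rangle$, for $X\xrightarrow{h}Y\xrightarrow{g}v$, modulo isomorphisms of $X$ and $Y$. Grouping by $f=gh$ gives
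$$DDP(v)=\bigoplus_{[f\colon X\to v]}\big(K_f\otimes P(X)\big)_{\mathrm{Aut}\,f},$$
where $K_f$ has one line for each isomorphism class of factorizations $f=gh$. None of these lines is killed by an automorphism of its factorization. Such an automorphism changes chains of $g$ and $h$ by permutations but fixes their concatenation, so both permutations are trivial by freeness.

*The filtration.* Filter $DDP(v)$ by $|f|$. This filtration is finite. The term $d\xi$ of (1) contributes the differential of $P$ and a part that lowers $|f|$. By (7), the other term of (1) acts on $K_f$ by
$$\delta(g,h)=-\sum_{e}\ \sum_{eh'=h}c(e_0)\,(ge,h'),$$
where $e=1\otimes e_0\otimes1$ and $e_0$ runs over the degree-one morphisms into the letters of $Y$.

The operator $\delta$ does not depend on $P$. To see that $\delta^2=0$, take for $P$ a large finite sum of regular representations at each vertex, with non-invertible operations acting by zero. Then $P(X)$ contains the regular representation of $\mathrm{Aut}\,f$, so $(K_f,\delta)$ is a summand of the associated graded complex.

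*Acyclicity of $K_f$ for $n=|f|>0$.* Fix a chain of $f$, and use it to index all chains of $f$ by the orderings of $\{1,\dots,n\}$. Every factorization $f=gh$ arises by cutting a chain after $i=|h|$ steps. Two chains give isomorphic factorizations exactly when they differ by $S_i\times S_{n-i}$. So $K_f$ has a basis $b_S$, where $S\subseteq\{1,\dots,n\}$ is the set of steps in $h$.

In the same way, the classes of factorizations $h=eh'$ with $|e|=1$ correspond to the elements $j\in S$. Each class occurs in the formula for $\delta$, and all its occurrences contribute the same term. Since $k$ has characteristic zero,
$$\delta b_S=\sum_{j\in S}a_{S,j}\,b_{S\setminus\{j\}}\qquad\text{with every }a_{S,j}\ne0.$$
The $b_S$ with $1\notin S$ span a subcomplex. The terms with $j=1$ map the span of the other $b_S$ isomorphically onto it. So $K_f$ is the cone of an isomorphism, and is acyclic.

*Conclusion.* Tensor products and coinvariants are exact. Hence the inclusion of the part $|f|=0$, namely $P(v)\to DDP(v)$, $p\mapsto\langle1,p\rangle$, is a quasi-isomorphism. By (5), $\eta$ sends a generator in $DP(v)^*$ to its restriction to $P(v)^*$. So $\eta\langle1,p\rangle=p$, and $\eta$ is a quasi-isomorphism too. ∎

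*Proof of (c).* Each morphism of $\mathbb F_2$ has finitely many lifts, so $\mathbb F_1$ is also locally finite. The functors $\phi^*$, $\phi_!$ and $\otimes$ preserve finite operads, and so do the left adjoints by Lemma 2. With (a), this proves the first assertion.

Now let $\phi$ be cubical. By Lemma 3, every object of $\mathrm{Ho}_{\rm fin}$ is represented by a finite $P$. The operad $DDP=\operatorname{cohom}(\omega,DP)$ is finite and cofibrant by Lemmas 2 and 3, and it resolves $P$ by Lemma 4. So the derived left adjoints preserve $\mathrm{Ho}_{\rm fin}$, and (a) restricts to a six operations formalism there.

Since $\omega$ is cofibrant, the derived $\operatorname{cohom}(\omega,P)$ is $DP$, with the same unit. The derived biduality map is therefore the class of $\eta$, which is invertible by Lemma 4. Thus $\omega_1$ and $\omega_2$ are dualizing. Finally, (b) gives
$$\mathbb L\phi^!\omega_2=\phi^!DI_2\cong D\phi^*I_2=\omega_1.$$
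The formalism is therefore effective. ∎

## 6. The finiteness hypotheses are necessary

This section is not used in the proof of the theorem.

**Example.** The Feynman category of non-unital associative algebras is cubical and satisfies Ward's assumptions, but it is not locally finite. Up to a shift, $\omega$ is the free non-unital algebra on one generator $x$ of degree one, with $\partial x=-x^2$. Then $\partial x^n=-x^{n+1}$ for odd $n$, and $\partial x^n=0$ for even $n$. So $\omega$ is acyclic. It is therefore the zero object of the homotopy category and is not dualizing.

More generally, co-closedness alone forces our hypotheses. It suffices to consider untwisted operads.

**Proposition 5.**

1. *For any $\mathbb F$, if $P\otimes-$ has a left adjoint on the category of all operads, then $P$ is finite.*
2. *Let $\mathbb F$ be cubical, and let $\mathcal C$ be a full monoidal subcategory of the homotopy category that contains the finite operads. If $\mathcal C$ is co-closed, then $\mathbb F$ is locally finite and $\mathcal C$ is $\mathrm{Ho}_{\rm fin}(\mathbb F)$, up to isomorphism of objects.*

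*Proof.* (1) Let $(p_j)$ be a homogeneous basis of $P(v)$. Let $A_j=k\oplus k\epsilon_j$, with $\epsilon_j^2=0$ and $|\epsilon_j|=-|p_j|$. This commutative algebra defines a constant operad, in which operations act by multiplication. A right adjoint preserves products, so the family $(p_j\otimes\epsilon_j)_j$ comes from $P(v)\otimes\prod_jA_j$. An element of that tensor product involves only finitely many $p_j$. So the basis is finite.

(2) Call an operad *trivial* if its non-invertible operations act by zero. For a graded representation $U$ of $\mathrm{Aut}\,v$, let $U_v$ be the trivial operad with value $U$, supported on the isomorphism class of $v$.

Let $P\in\mathcal C$ and $C=\operatorname{cohom}(k_v,P)$. On cohomology, the unit $k_v\to P\otimes C$ sends $1$ into $W\otimes HC(v)$ for some finite-dimensional $W\subseteq HP(v)$. Let $U\subseteq HP(v)$ be any finite-dimensional graded subrepresentation, lifted equivariantly to cycles. Coevaluation defines an operad map $k_v\to P\otimes(U^*)_v$. It is induced from the unit by a map $C\to(U^*)_v$, so $U\subseteq W$. Hence $HP(v)=W$, and $\mathcal C\subseteq\mathrm{Ho}_{\rm fin}(\mathbb F)$.

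Now let $T$ be the trivial operad with constant value $k$, and let $C=\operatorname{cohom}(T,T)$. Let $N$ be the free operad on the constant $\mathbb V$-module $k$, modulo the operations of degree greater than $n$. It is finite, and a basis of $N(v)$ is given by the isomorphism classes of morphisms into $v$ of degree at most $n$.

The generators of $N$ define an operad map $T\to T\otimes N$. Its adjoint induces an operad map $HC\to N$ whose image contains the generators, and which is therefore onto. So $\dim N(v)\le\dim HC(v)<\infty$ for every $n$. Each isomorphism class of morphisms into $v$ is finite, so $\mathbb F$ is locally finite. Lemma 3 now shows that every object of $\mathrm{Ho}_{\rm fin}(\mathbb F)$ is isomorphic to an object of $\mathcal C$. ∎
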